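\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KS}{\mathbf{S}}
\newcommand{\Orb}{\mathbf{O}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\AS}{\mathbf{AS}}
\newcommand{\Dih}{\mathbf{Dih}}

\title{Knot semigroups of plats and closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the knot semigroup of every knot diagram that is a plat or a
closed braid, on any number of strands. Two words are equal in this semigroup
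if and only if they have the same length and the same image in the
$\pi$-orbifold group of the knot. Every knot has such diagrams. For all of
them we solve the word problem, compute the growth series, describe the
isomorphism types, and prove Vernitski's conjecture that knot semigroups detect
the trivial knot. We also show that alternating sum semigroups characterize
the knots with at most two bridges. For arbitrary diagrams we do not settle the
conjecture, but we prove that the same description holds exactly when the
semigroup embeds in a group.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a knot diagram $D$ with set of arcs $\A$, the \emph{knot semigroup}
$\KS(D)$ is the quotient of the free semigroup $\A^+$ by the least cancellative
congruence containing the relations
\begin{equation}\label{eq:rel}
xy=yz \qquad\text{and}\qquad yx=zy
\end{equation}
for every crossing with over-arc $y$ and under-arcs $x$ and $z$. It was
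introduced by Vernitski~\cite{V} as a counterpart, without inverses, of the
Wirtinger presentation. It is related to the involutory quandle of the knot and
to its double branched cover.

Two features make these semigroups hard to compute. First, they depend on the
diagram, and a Reidemeister move may create an arc that is not a product of the
old ones. Second, the consequences of cancellativity cannot simply be read in a
group, since a cancellative semigroup need not embed in one~\cite{Ma}.

\subsection{Two conjectures on knot semigroups}

Vernitski~\cite{V} described the semigroups of the standard diagrams of the
torus knots $T(2,n)$ and of the twist knots. They are \emph{alternating sum
semigroups}, in which a word over a cyclic group is determined by its length
and its alternating sum. He proposed the following statements, which Lisitsa
and Vernitski~\cite{LV} tested on many examples by automated reasoning.
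\begin{itemize}
\item[(A)] The knot semigroup of a $4$-plat diagram of a knot is an alternating
sum semigroup.
\item[(B)] The knot semigroup of a knot diagram is infinite cyclic if and only
if the knot is trivial.
\end{itemize}
Miyatani~\cite{Mi} proved (A) for double twist knots. Vernitski, Tunsi, Ponchel
and Lisitsa~\cite{VTPL} describe knot semigroups of rational links by means of
dihedral semigroups, so we claim nothing new for the standard diagrams of
rational knots. Finite quotients of knot semigroups are studied experimentally
in~\cite{LV2}. We know of no earlier description that applies to all knots.

The ``only if'' part of (B) follows from known results on $\pi$-orbifold
groups. The problem is to show that, for a diagram of the trivial knot,
cancellation alone identifies all the arcs.

\subsection{Quotienting by the squares of the generators}

Adding the relations $x^2=1$ to~\eqref{eq:rel} gives the \emph{$\pi$-orbifold
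group} $\Orb(K)$, which only depends on the knot $K$. Our main result,
Theorem~\ref{thm:main}, says that for plats and closed braids this quotient
forgets nothing but the length of a word. In other words, $\KS(D)$ embeds in
$\Orb(K)\times\NN$. Embeddings of the same shape, in the product of a quotient
by power relations and a commutative monoid, are used for plactic-like monoids
in~\cite{AHMNT}.

The main step is to prove that all arcs have the same square. We attach a word
to each point of the diagram, and we carry a single equation between positive
words once around the knot. No Reidemeister move is needed.

This proves (B) for all plats and all closed braids. It also extends (A) to all
plat and closed braid diagrams of two-bridge knots, and we prove a converse.
\emph{We do not prove (B) for arbitrary diagrams.} For those, we show that a
counterexample could not embed in a group and would contain a free
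subsemigroup of rank two. Table~\ref{table:summary} gives the scope of each
result.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Result & Diagrams & Location\\ \hline
Criterion for embedding in a group & all & Theorem~\ref{thm:criterion}\\
Description and word problem & plats, closed braids & Theorem~\ref{thm:main},
Corollary~\ref{cor:wp}\\
Growth series & plats, closed braids & Corollary~\ref{cor:growth}\\
Isomorphism types & plats, closed braids & Corollary~\ref{cor:iso}\\
Trivial knot & plats, closed braids & Theorem~\ref{thm:unknot}\\
Two-bridge knots & plats, closed braids & Theorem~\ref{thm:twobridge}\\
Converse for two-bridge knots & all & Proposition~\ref{prop:converse}
\end{tabular}
\caption{The main results and the diagrams to which they apply.}
\label{table:summary}
\end{table}

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes the notations and lists the topological facts
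that we use. Section~\ref{sec:general} begins with the trefoil, and then gives
the general method and the results valid for every diagram. We apply the method
to plats and closed braids in Section~\ref{sec:braids}. The two conjectures are
treated in Section~\ref{sec:conjectures}.

\section{Notations and basic definitions}\label{sec:notation}

We write $\NN$ for the additive semigroup of positive integers and $|W|$ for
the length of a word $W$.

\paragraph{Diagrams}
All diagrams represent knots, that is, they have one component. An \emph{arc}
runs from one undercrossing to the next, and a diagram without crossings has a
single arc. Throughout, $D$ is a diagram of a knot $K$ and $\A$ is its set of
arcs.

Consider a braid diagram on $k+2m$ strands, drawn vertically with its crossings
at distinct heights. Join the first $k$ top endpoints to the corresponding
bottom endpoints by disjoint nested curves passing to the left of the braid.
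Join the other $2m$ endpoints in consecutive pairs, by $m$ caps at the top and
$m$ cups at the bottom. We call the result a \emph{braided diagram}. It is a
\emph{closed braid} if $m=0$ and a \emph{plat} if $k=0$. Every knot has
diagrams of both kinds~\cite{BuZ}.

\paragraph{Semigroups}
Exchanging $x$ and $z$ exchanges the two relations~\eqref{eq:rel}, so they do
not depend on an orientation. Having the same length is a cancellative
congruence containing them. Hence the length of an element of $\KS(D)$ is well
defined, and the monoid $\KS(D)^1$ obtained by adjoining an identity is
cancellative.

\paragraph{Orbifold groups}
The monoid presented by~\eqref{eq:rel} and by $x^2=1$ for all $x\in\A$ is a
group. By the Wirtinger presentation, it is the quotient $\Orb(K)$ of the knot
group by the square of a meridian. We write $\theta(W)$ for the image of a word
$W$ in $\Orb(K)$ and we define the homomorphism
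\begin{equation}
\phi:\KS(D)\longrightarrow\Orb(K)\times\NN,\qquad \phi(W)=(\theta(W),|W|).
\end{equation}
For $g\in\Orb(K)$, let $\|g\|$ be the least length of a word over $\A$
representing $g$. All words representing $g$ have lengths of the same parity.

The following classical facts are only needed for the applications.
\begin{itemize}
\item[(T1)] The elements of even length of $\Orb(K)$ form a subgroup of index
two. It is the fundamental group of the double cover $\Sigma(K)$ of $S^3$
branched over $K$. The group $H_1(\Sigma(K))$ is finite, and its order is an
odd number called the \emph{determinant} of $K$~\cite{BoZ,BuZ}.
\item[(T2)] If $K$ is trivial or two-bridge, with determinant $d$, then
$\Orb(K)$ is dihedral of order $2d$~\cite{BuZ}.
\item[(T3)] If $\pi_1(\Sigma(K))$ is trivial then $K$ is trivial, and if it is
finite cyclic and nontrivial then $K$ is two-bridge. Indeed, $\Sigma(K)$ is
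then $S^3$ or a lens space by geometrization~\cite{AFW}, and one
applies~\cite{Wa} or~\cite{HR}.
\item[(T4)] The fundamental group of a closed $3$-manifold has solvable word
problem~\cite{AFW}.
\end{itemize}

\section{Squares of Arcs and Weighted Diagrams}\label{sec:general}

\subsection{A first example}

The standard diagram of the trefoil has three arcs $a,b,c$, with relations
\[
ab=bc=ca,\qquad ba=cb=ac.
\]
None of them applies to the word $a^2$. However,
\[
a^2b=a(ca)=(cb)a=c(cb)=c^2b,
\]
so that $a^2=c^2$ by cancellation, and $a^2=b^2$ by symmetry. This common
square commutes with every generator, since it is a power of each of them.

It follows that a derivation in the orbifold group can be copied in the
semigroup. One multiplies by a large power of the common square, which is then
used whenever a square has to be inserted. We first show that this works for
every diagram in which the squares coincide. We then give a way to prove that
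they do.

\subsection{Diagrams with equal squares}

\begin{defi}
The diagram $D$ \emph{has equal squares} if $x^2=y^2$ in $\KS(D)$ for all
$x,y\in\A$.
\end{defi}

\begin{prop}\label{prop:phi}
For every diagram $D$, the image of $\phi$ is
\begin{equation}\label{eq:image}
\{(g,n)\in\Orb(K)\times\NN \ :\ n\geq\|g\| \text{ and } n\equiv\|g\| \pmod 2\}.
\end{equation}
If $D$ has equal squares, then $\phi$ is injective.
\end{prop}

\begin{proof}
The image is clearly contained in~\eqref{eq:image}. Every pair $(g,n)$ in this
set is obtained by appending squares of letters to a shortest word for $g$.

Assume that all arcs have the same square $q$, which is then central in
$\KS(D)^1$. Let $U$ and $V$ be words with $\phi(U)=\phi(V)$. There is a
sequence $U=W_0,W_1,\dots,W_r=V$ in which each step applies a
relation~\eqref{eq:rel}, inserts a factor $x^2$, or deletes such a factor. In
$\KS(D)^1$, these steps give respectively
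\[
W_{i+1}=W_i,\qquad W_{i+1}=qW_i,\qquad qW_{i+1}=W_i.
\]
Hence $q^sU=q^tV$, where $s$ is the number of insertions and $t$ the number of
deletions. Since $|U|=|V|$, we have $s=t$, and so $U=V$ by cancellation.
\end{proof}

\subsection{Weighted diagrams}

Let $\T$ be a cancellative monoid. A \emph{labelling} of $D$ in $\T$ assigns an
element of $\T$ to each arc so that the relations~\eqref{eq:rel} hold.

Mark finitely many points of $D$ away from the crossings. Cut $D$ at these
points, and cut both strands at every crossing. We call the resulting pieces
\emph{segments}, and we write $\ell(e)$ for the label of the arc containing the
segment $e$. At a crossing, the \emph{continuation} $e'$ of $e$ is the segment
opposite to $e$. A segment that has both ends at one crossing is counted there
once for each end.

\begin{lemma}\label{lem:crossing}
Let $e$ and $f$ be segments at a crossing, one on the over-strand and the other
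on the under-strand, in either order. Then
\begin{equation}\label{eq:crossing}
\ell(e)^2\,\ell(f)=\ell(f)\,\ell(e')^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the label of the over-arc and $x,z$ the labels of the under-arcs. If
$e$ is on the under-strand, we may assume that $\ell(e)=x$ and $\ell(e')=z$,
and we have $x^2y=xyz=yz^2$. If $e$ is on the over-strand, we may assume that
$\ell(f)=x$, and we have $y^2x=yzy=xy^2$.
\end{proof}

\begin{defi}\label{def:weight}
A \emph{weighting} of a labelled diagram consists of a choice of marked points
and of an element $p(e)\in\T$ for each segment $e$, such that:
\begin{itemize}
\item[(W1)] some segment has weight $1$;
\item[(W2)] at a marked point on an arc labelled $x$, the two segments have
weights $u$ and $ux$, in some order, for some $u\in\T$;
\item[(W3)] at each crossing, there are a segment $e$ of one strand, a segment
$f$ of the other strand, and $u\in\T$ such that
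\[
p(e)=p(f)=u,\qquad p(e')=u\,\ell(f),\qquad p(f')=u\,\ell(e).
\]
\end{itemize}
\end{defi}

\begin{lemma}[Propagation Lemma]\label{lem:propagation}
If a labelling of a knot diagram in a cancellative monoid admits a weighting,
then all the labels have the same square.
\end{lemma}

\begin{proof}
Let $e_0$ be a segment of weight $1$ and let $q=\ell(e_0)^2$. Say that a
segment $e$ is \emph{good} if
\begin{equation}\label{eq:good}
q\,p(e)=p(e)\,\ell(e)^2 .
\end{equation}
The segment $e_0$ is good. We show that of two segments that are consecutive
along the knot, one is good if and only if the other is.

At a marked point, with the notations of (W2), the two conditions are
$qu=ux^2$ and $qux=ux^3$. They are equivalent by right cancellation.

At a crossing, with the notations of (W3), right cancellation and
Lemma~\ref{lem:crossing} give
\begin{align*}
qu=u\,\ell(e)^2
&\iff qu\,\ell(f)=u\,\ell(e)^2\ell(f)\\
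&\iff qu\,\ell(f)=u\,\ell(f)\,\ell(e')^2 .
\end{align*}
So $e$ is good if and only if $e'$ is good. Condition (W3) is symmetric in $e$
and $f$, so the same holds for $f$ and $f'$.

Since the diagram has one component, all segments are good. At a crossing, the
segments $e$ and $f$ of (W3) then satisfy
\[
u\,\ell(e)^2=qu=u\,\ell(f)^2,
\]
and $\ell(e)^2=\ell(f)^2$ by left cancellation. Thus the over-label $y$ and one
of the under-labels, say $x$, have the same square. For the other under-label
$z$, we get $yz^2=x^2y=y^3$, so that $z^2=y^2=x^2$. Hence consecutive arcs have
labels with the same square, and so all arcs do.
\end{proof}

The assumption of one component cannot be dropped. The semigroup of two
disjoint circles is free of rank two, although this diagram has a weighting.

\subsection{Embeddings in groups}

In a group, a weighting always exists. It comes from the classical labelling of
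the regions used in the Dehn presentation.

\begin{lemma}\label{lem:group}
Every labelling of a knot diagram in a group $G$ admits a weighting.
\end{lemma}

\begin{proof}
We may assume that $D$ has a crossing. Orient $D$, draw it on the sphere, and
use no marked points. We look for elements $g_R\in G$, indexed by the regions,
such that
\begin{equation}\label{eq:regions}
g_{R'}=g_R\,\ell(e)
\end{equation}
whenever $R$ is on the left and $R'$ on the right of a segment $e$.

At a crossing, one of the four corners is on the left of both strands and the
opposite corner is on the right of both. The two ways around the crossing from
the first corner to the second read $xy$ and $yz$, where $y$ is the over-label
and $x,z$ are the under-labels in a suitable order. These products are equal.
Hence~\eqref{eq:regions} is consistent around every face of the dual cell
decomposition. Since the sphere is simply connected, the elements $g_R$ exist,
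and we may prescribe $g_R=1$ for the region on the left of a chosen segment.

Let $p(e)=g_R$, where $R$ is the region on the left of $e$. Then (W1) holds and
(W2) is empty. For (W3), take for $e$ and $f$ the two segments bounding the
corner that is on the left of both strands. The region on the left of $e'$ is
reached from this corner by crossing $f$, and the region on the left of $f'$ by
crossing $e$. So (W3) follows from~\eqref{eq:regions}.
\end{proof}

\begin{thm}\label{thm:criterion}
For every knot diagram $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ has equal squares;
\item[(ii)] $\phi$ is injective;
\item[(iii)] $\KS(D)$ embeds in a group.
\end{itemize}
If these conditions fail, then $\KS(D)$ contains a free subsemigroup of rank
two.
\end{thm}

\begin{proof}
Proposition~\ref{prop:phi} shows that (i) implies (ii), and (ii) embeds
$\KS(D)$ in $\Orb(K)\times\ZZ$. An embedding in a group $G$ gives a labelling
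in $G$. All its labels have the same square by Lemmas~\ref{lem:group}
and~\ref{lem:propagation}, so (iii) implies (i).

Assume that $\KS(D)$ has no free subsemigroup of rank two, and let $a$ and $b$
be distinct elements. Two distinct words in $a$ and $b$ are then equal in
$\KS(D)$. Cancel their longest common prefix. Neither remainder is empty, since
length is well defined, so one starts with $a$ and the other with $b$. Thus any
two elements have a common right multiple, and (iii) follows from Ore's
theorem~\cite[Section 1.10]{CP}.
\end{proof}

\section{The Semigroups of Plats and Closed Braids}\label{sec:braids}

\subsection{The horizontal weighting}

The weights of Lemma~\ref{lem:group} involve inverses in general. For a braided
diagram, there is a weighting by positive words.

\begin{prop}\label{prop:braided}
Let $D$ be a braided diagram, labelled in a cancellative monoid. Then $D$
admits a weighting.
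\end{prop}

\begin{proof}
A horizontal line that avoids the crossings meets the braid in $k+2m$ points,
with labels $x_1,\dots,x_{k+2m}$ from left to right. We do not count the $k$
closing curves. Give the $i$-th point the weight $x_1\cdots x_{i-1}$.

Move the line down past a crossing between positions $i$ and $i+1$. The labels
$(x_i,x_{i+1})$ are replaced by labels $(x_i',x_{i+1}')$, and the others do not
change. Depending on which strand is on top, this replacement is
$(x,y)\mapsto(y,z)$ or $(y,x)\mapsto(z,y)$, where $y$ is the over-label.
By~\eqref{eq:rel}, in both cases,
\[
x_ix_{i+1}=x_i'x_{i+1}'.
\]
Hence the weights in positions other than $i$ and $i+1$ do not change, and the
weight is constant along each piece of strand between two crossings.

At this crossing, let $e$ be the upper left piece, $f$ the lower left piece,
and $u=x_1\cdots x_{i-1}$. Both $e$ and $f$ have weight $u$. The continuation
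$e'$ is the lower right piece, of weight $ux_i'=u\,\ell(f)$. The continuation
$f'$ is the upper right piece, of weight $ux_i=u\,\ell(e)$. This is (W3).

It remains to close the braid. For every $j\leq k$, the top and bottom
endpoints in position $j$ lie on the same arc, so they have the same label. For
$i\leq k$, the two endpoints in position $i$ therefore have the same weight,
and we give this weight to the curve joining them.

Finally, mark one point on each cap and on each cup. The two ends of a cap or
cup are in consecutive positions and have the same label $x$, so their weights
are of the form $u$ and $ux$. This is (W2). The points in position $1$ have
weight $1$, which is (W1).
\end{proof}

\subsection{The embedding theorem}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $D$ be a braided diagram of a knot $K$, for instance a plat or a closed
braid. Two words $U,V\in\A^+$ are equal in $\KS(D)$ if and only if
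\[
|U|=|V| \qquad\text{and}\qquad \theta(U)=\theta(V)\ \text{ in }\Orb(K).
\]
Thus $\phi$ is an isomorphism from $\KS(D)$ onto the
semigroup~\eqref{eq:image}.
\end{thm}

\begin{proof}
Label each arc by its class in the cancellative monoid $\KS(D)^1$. By
Proposition~\ref{prop:braided} and Lemma~\ref{lem:propagation}, the diagram has
equal squares. We conclude by Proposition~\ref{prop:phi}.
\end{proof}

\subsection{Properties of the semigroups}

In this subsection, all diagrams are braided.

\paragraph{Word problem}

\begin{cor}\label{cor:wp}
The word problem of $\KS(D)$ is solvable.
\end{cor}

\begin{proof}
By (T1) and (T4), $\Orb(K)$ has a subgroup of index two with solvable word
problem. So its own word problem is solvable, and Theorem~\ref{thm:main}
applies.
\end{proof}

\paragraph{Enumeration}
Let $s_n$ be the number of elements of length $n$ in $\KS(D)^1$.

\begin{cor}\label{cor:growth}
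We have
\begin{equation}
\sum_{n\geq0}s_nt^n=\frac{1}{1-t^2}\sum_{g\in\Orb(K)}t^{\|g\|}.
\end{equation}
The sequence $(s_n)$ is bounded if and only if $\pi_1(\Sigma(K))$ is finite. In
that case, $s_n=|\pi_1(\Sigma(K))|$ for all large $n$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, each $g\in\Orb(K)$ contributes exactly one element
of each length $\|g\|+2j$ with $j\geq0$. This gives the formula. It also shows
that $s_{2n}$ and $s_{2n+1}$ increase to the numbers of even and of odd
elements of $\Orb(K)$. Both numbers equal $|\pi_1(\Sigma(K))|$ by (T1).
\end{proof}

For example, the double branched cover of the torus knot $T(3,5)$ is the
Poincar\'e sphere. So every braided diagram of this knot has $s_n=120$ for all
large $n$.

\paragraph{Isomorphism types}

\begin{cor}\label{cor:iso}
Let $D$ and $D'$ be braided diagrams of $K$ and $K'$, with sets of arcs $\A$
and $\A'$. Then $\KS(D)\cong\KS(D')$ if and only if some isomorphism from
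$\Orb(K)$ to $\Orb(K')$ maps $\theta(\A)$ onto $\theta(\A')$.
\end{cor}

\begin{proof}
The classes of the arcs are exactly the elements of $\KS(D)$ that are not a
product of two elements. An isomorphism of semigroups therefore preserves them,
and it induces an isomorphism of the quotients by the relations $x^2=1$.
Conversely, an isomorphism of groups as in the statement preserves $\|\cdot\|$,
so it identifies the two semigroups~\eqref{eq:image}.
\end{proof}

\section{The Trivial Knot and the Two-Bridge Knots}\label{sec:conjectures}

\subsection{The trivial knot}

\begin{thm}\label{thm:unknot}
Let $D$ be a braided diagram of a knot $K$. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is trivial;
\item[(ii)] $\KS(D)\cong\NN$;
\item[(iii)] $\KS(D)$ is commutative.
\end{itemize}
\end{thm}

\begin{proof}
If $K$ is trivial, then $\Orb(K)$ has order two, and all arcs have the same
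image under $\theta$. By Theorem~\ref{thm:main}, they are equal in $\KS(D)$,
which gives (ii). Clearly (ii) implies (iii).

If $\KS(D)$ is commutative, then $xy=yz$ gives $x=z$ at every crossing. So all
arcs are equal, $\Orb(K)$ has order two, and $K$ is trivial by (T1) and (T3).
\end{proof}

Vogel's algorithm~\cite{Vo} turns any diagram on the sphere into a closed braid
by Reidemeister moves of the second kind. After this preparation, knot
semigroups therefore detect the trivial knot. Without it, we have the following
alternative.

\begin{cor}
Let $D$ be any diagram of the trivial knot. Either $\KS(D)\cong\NN$, or
$\KS(D)$ embeds in no group and contains a free subsemigroup of rank two.
\end{cor}

\begin{proof}
The image of $\phi$ is isomorphic to $\NN$, and we apply
Theorem~\ref{thm:criterion}.
\end{proof}

We do not know whether the second case occurs.

\subsection{Alternating sum semigroups}

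Let $C$ be a cyclic group, written additively, and let $B$ be a nonempty subset
of $C$. The \emph{alternating sum semigroup} $\AS(C,B)$ of~\cite{V} is the
quotient of $B^+$ in which two words are identified when they have the same
length and the same alternating sum $b_1-b_2+b_3-\cdots$.

Let $\Dih(C)=C\rtimes\{\pm1\}$ and $r_b=(b,-1)$. We have
\begin{equation}\label{eq:alt}
r_{b_1}r_{b_2}\cdots r_{b_n}=\bigl(b_1-b_2+\cdots+(-1)^{n-1}b_n,\ (-1)^n\bigr).
\end{equation}
Hence $\AS(C,B)$ is the subsemigroup of $\Dih(C)\times\NN$ generated by the
pairs $(r_b,1)$ with $b\in B$.

A \emph{Fox colouring} modulo $d$ is a map $\kappa:\A\to\ZZ/d\ZZ$ such that
$\kappa(x)+\kappa(z)=2\kappa(y)$ at every crossing. We call it
\emph{primitive} if the differences of its values generate $\ZZ/d\ZZ$.

\begin{thm}\label{thm:twobridge}
Let $K$ be a trivial or two-bridge knot of determinant $d$, and let $D$ be a
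braided diagram of $K$ on any number of strands. Then $D$ has a primitive Fox
colouring modulo $d$, and for every such colouring $\kappa$,
\[
\KS(D)\cong\AS\bigl(\ZZ/d\ZZ,\kappa(\A)\bigr).
\]
\end{thm}

\begin{proof}
Let $C=\ZZ/d\ZZ$. By~\eqref{eq:alt}, a map $x\mapsto r_{\kappa(x)}$ defines a
homomorphism from $\Orb(K)$ to $\Dih(C)$ exactly when $\kappa$ is a Fox
colouring. This homomorphism is onto exactly when $\kappa$ is primitive.

By (T2), the two groups are isomorphic. The arcs have order two in $\Orb(K)$.
As $d$ is odd, the elements of order two of $\Dih(C)$ are the $r_b$. So an
isomorphism provides a primitive colouring.

Conversely, every primitive colouring defines a surjection between two groups
of order $2d$, hence an isomorphism. Theorem~\ref{thm:main} then identifies
$\KS(D)$ with the subsemigroup of $\Dih(C)\times\NN$ generated by the pairs
$(r_{\kappa(x)},1)$.
\end{proof}

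The converse holds for all diagrams.

\begin{prop}\label{prop:converse}
Let $D$ be any diagram of a knot $K$. If $\KS(D)$ is isomorphic to an
alternating sum semigroup, then $K$ is trivial or two-bridge.
\end{prop}

\begin{proof}
Let $\psi:\KS(D)\to\AS(C,B)$ be an isomorphism. It preserves the elements that
are not a product of two elements, so it sends arcs to letters of $B$ and it
preserves length. Since $r_b^2=1$, it induces a homomorphism
$\bar\psi:\Orb(K)\to\Dih(C)$.

Let $W$ be a nonempty word with $\bar\psi(\theta(W))=1$. By~\eqref{eq:alt}, the
element $\psi(W)$ has even length $2n$ and alternating sum $0$. Hence
$\psi(W)=\psi(x^{2n})$ for any arc $x$. So $W=x^{2n}$ in $\KS(D)$, and
$\theta(W)=1$. This shows that $\bar\psi$ is injective.

The even subgroup $\pi_1(\Sigma(K))$ therefore embeds in $C$. It is cyclic, so
it equals $H_1(\Sigma(K))$, which is finite by (T1). We conclude by (T3).
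\end{proof}

\begin{cor}
The knot semigroup of a braided diagram is an alternating sum semigroup if and
only if the knot has bridge number at most two.
\end{cor}

\end{document}
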